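\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\Int}{\mathsf{Int}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\asc}{\mathsf{asc}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\zeros}{\mathsf{zeros}}
\newcommand{\mx}{\mathsf{max}}
\newcommand{\masc}{\mathsf{masc}}
\newcommand{\miss}{\mathsf{miss}}
\newcommand{\caps}{\mathsf{cap}}
\newcommand{\acap}{\mathsf{acap}}
\newcommand{\rmin}{\mathsf{rmin}}
\newcommand{\rmax}{\mathsf{rmax}}
\newcommand{\lmin}{\mathsf{lmin}}
\newcommand{\lmax}{\mathsf{lmax}}
\newcommand{\des}{\mathsf{des}}
\newcommand{\ides}{\mathsf{ides}}
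\newcommand{\iasc}{\mathsf{iasc}}
\newcommand{\dm}{\mathsf{dim}}
\newcommand{\row}{\mathsf{row}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\nec}{\mathsf{ne}}
\newcommand{\diag}{\mathsf{diag}}
\newcommand{\cdes}{\mathsf{cdes}}
\newcommand{\rdes}{\mathsf{rdes}}
\newcommand{\flip}{\mathsf{flip}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\lin}[1]{\langle #1\rangle}

\title[Ascent sequences, matrices and inversion sequences]
{Ascent sequences, upper triangular matrices and a symmetric
distribution on inversion sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dukes and Parviainen gave a bijection between ascent sequences and upper
triangular matrices with no zero row or column. We realise these classes as
the zero sets of two statistics on inversion sequences. The two statistics
are shown to have a symmetric joint distribution on all inversion sequences,
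even when six further statistics are fixed. A new bijection from matrices to
ascent sequences carries six statistics, among them the number of repeated
entries. The symmetry proves the quintuple equidistribution conjecture of Jin
and Schlosser, with a sixth statistic added. Two symmetries of Fishburn
permutations are extended to permutations with any given number of
occurrences of the Fishburn pattern.
\end{abstract}

\maketitle

\section{Introduction}

Write $[i,j]=\{i,i+1,\dots,j\}$ and $[n]=[1,n]$. A \emph{Fishburn matrix} is
an upper triangular matrix of non-negative integers with no zero row and no
zero column, and $\Int_n$ is the set of those whose entries have sum $n$. For
a sequence $x=(x_1,\dots,x_n)$ let $\asc_m(x)$ be the number of $i<m$ with
$x_i<x_{i+1}$, and put $\asc(x)=\asc_n(x)$. The sets of \emph{inversion
sequences} and of \emph{ascent sequences} of length $n$ are
\begin{align*}
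\I_n&=\{e : e_m\in[0,m-1]\text{ for all }m\in[n]\},\\
\A_n&=\{x : x_1=0\text{ and }x_m\in[0,1+\asc_{m-1}(x)]
        \text{ for all }m\in[2,n]\}.
\end{align*}
For example, $(0,1,0,1,3)$ is an ascent sequence, whereas $(0,0,2)$ is only
an inversion sequence. Let $\zeros(x)$ be the number of zeros of $x$, let
$\rep(x)=n-|\{x_1,\dots,x_n\}|$, let $\rmin(x)$ be the number of entries that
are smaller than all later ones, and let $\mx(x)=|\{m: x_m=m-1\}|$.

Ascent sequences originate in the work of Bousquet-M\'elou, Claesson, Dukes
and Kitaev \cite{bcdk}. Dukes and Parviainen \cite{dp} constructed a
bijection $\Gamma:\Int_n\to\A_n$ and followed several statistics through it.
For instance, the dimension becomes $\asc+1$ and the sum of the first row
becomes $\zeros$. Chen, Yan and Zhou \cite{cyz} modified $\Gamma$ so that it
also accounts for $\rmin$. Other treatments of the correspondence can be
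found in \cite{cc,zz}.

The statistic $\rep$ was brought into the subject by Fu, Jin, Lin, Yan and
Zhou \cite{fjlyz}, in a paper that settles a conjecture from \cite{dp}. Write
$\sim$ for equality of joint distributions. Jin and Schlosser \cite{js}
proved that on $\A_n$
\begin{align}
(\asc,\rep,\zeros,\mx,\rmin)&\sim(\asc,\rep,\zeros,\rmin,\mx),\label{eq:js1}\\
(\asc,\rep,\zeros,\mx)&\sim(\rep,\asc,\mx,\zeros),\label{eq:js2}
\end{align}
and they conjectured that \eqref{eq:js1} also holds on $\I_n$. Jin \cite{jin}
proved a version of the conjecture with four statistics. She lists the full
statement as unsolved \cite[Conjecture 16]{jin}, and asks for a generating
function that includes all five.

We give each index of an inversion sequence one of four types $a,b,c,d$. The
sequences with no index of type $c$ encode $\A_n$, and those with no index of
type $b$ encode $\Int_n$. Thus $\Gamma$ compares two extreme cases of a pair
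of statistics defined on $n!$ objects. Our main result,
Theorem~\ref{thm:main}, shows that this pair is symmetric on the whole of
$\I_n$. It remains so when we fix the numbers of indices of the other two
types, together with $\zeros$, $\rmin$, $\mx$ and one more statistic. The
theorem implies \eqref{eq:js1}, \eqref{eq:js2} and the conjecture of Jin and
Schlosser.

In section~\ref{sec:bij} we set up the encodings and obtain an explicit
bijection $\Int_n\to\A_n$ under which $\rep$ has a simple meaning for
matrices. Section~\ref{sec:eq} derives a functional equation for the joint
distribution of all our statistics. In section~\ref{sec:stat} we use it to
prove the main theorem and its consequences, and to answer Jin's question.
That proof is not bijective, and section~\ref{sec:Q} asks for one that is.

\section{Upper triangular matrices and inversion sequences}\label{sec:bij}

Let $e\in\I_n$. An index $m\in[n]$ is a \emph{top} if $m=1$ or
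$e_{m-1}<e_m$, and it is \emph{used} if $m-1$ is an entry of $e$. Its
\emph{type} is given by the table
\[
\begin{array}{c|cc}
 &\text{used}&\text{not used}\\ \hline
\text{top}&a&b\\
\text{not a top}&c&d
\end{array}
\]
and $n_a,n_b,n_c,n_d$ denote the numbers of indices of each type. Note that
$n_a+n_b=\asc+1$ and $n_b+n_d=\rep$. Let $\caps(e)$ be the number of indices
$m$ for which no $k>m$ satisfies $e_k=k-1$ or $e_m<e_k<m$. Using the names of
the types as variables, we put
\[
\wt(e)=a^{n_a}b^{n_b}c^{n_c}d^{n_d}\,
y^{\zeros(e)}z^{\rmin(e)}w^{\mx(e)}v^{\caps(e)},
\qquad P_n=\sum_{e\in\I_n}\wt(e).
\]

Now let $x\in\A_n$. Let $\miss(x)$ be the number of integers in
$[0,\asc(x)]$ that do not occur in $x$, so that $\rep=n-1-\asc+\miss$. Call
an index $m$ \emph{maximal} if $m=1$ or $x_m=1+\asc_{m-1}(x)$, and let
$\masc(x)$ be the number of maximal indices. Let $\acap(x)$ be the number of
$m$ such that no $k>m$ is maximal or satisfies $x_m<x_k\le\asc_m(x)$.

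\begin{lemma}\label{lem:asc}
There is a bijection from $\A_n$ to $\{e\in\I_n:n_c=0\}$ that sends $x$ to a
sequence of weight
\[
a^{\asc+1-\miss}\,b^{\miss}\,d^{\,n-1-\asc}\,
y^{\zeros}z^{\rmin}w^{\masc}v^{\acap},
\]
all statistics being evaluated at $x$.
\end{lemma}

\begin{proof}
By induction on the length, a sequence of non-negative integers is an ascent
sequence if and only if $x_m\le\asc_m(x)$ for all $m$. Let $t_0<t_1<\cdots$
be the tops of $x$, so that $t_i\le m$ exactly when $i\le\asc_m(x)$. Put
$e_m=t_{x_m}-1$. Then $e\in\I_n$. Its entries are in the same relative order
as those of $x$, so it has the same tops. Its used indices are the $t_i$ for
which $i$ occurs in $x$. Conversely, if every used index of $e\in\I_n$ is a
top, then the same formula defines an ascent sequence $x$.

The exponents of $a,b,d,y,z$ are now clear. Those of $w$ and $v$ follow
because $e_m=m-1$ if and only if $m$ is maximal in $x$, while $e_k<m$ if and
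only if $x_k\le\asc_m(x)$.
\end{proof}

For $A\in\Int_n$ let $\dm(A)$ be the number of rows, $\row(A)$ the sum of the
first row, $\col(A)$ the sum of the last column, and $\diag(A)$ the number of
non-zero diagonal entries. Let $\nec(A)$ count the non-zero cells $(i,j)$ for
which no other non-zero cell $(i',j')$ has $i'\le i$ and $j'\ge j$. Let
$\cdes(A)$ be the number of $j\ge2$ such that the lowest non-zero entry of
column $j$ lies weakly above the highest non-zero entry of column $j-1$.
Similarly, let $\rdes(A)$ be the number of $i<\dm(A)$ such that the leftmost
non-zero entry of row $i$ lies weakly to the right of the rightmost non-zero
entry of row $i+1$. Reflection in the antidiagonal, written $\flip$, fixes
$\dm$, $\nec$ and $\diag$. It exchanges $\row$ with $\col$, and $\cdes$ with
$\rdes$.

The next map is a special case of the correspondence between partition
matrices and inversion sequences in \cite{cdk}.

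\begin{lemma}\label{lem:mat}
There is a bijection from $\Int_n$ to $\{e\in\I_n:n_b=0\}$ that sends $A$ to
a sequence of weight
\[
a^{\dm-\cdes}\,c^{\cdes}\,d^{\,n-\dm}\,y^{\row}z^{\nec}w^{\diag}v^{\col},
\]
all statistics being evaluated at $A$.
\end{lemma}

\begin{proof}
Let $k=\dm(A)$, and let $f_j$ be one plus the sum of the first $j-1$ columns.
Read the columns from left to right, each from the bottom up, and at the cell
$(i,j)$ write $A_{i,j}$ copies of $f_i-1$. The result $e$ lies in $\I_n$
because $A$ is upper triangular. Its used indices are $f_1<\dots<f_k$,
because no row or column is zero, and every top is one of these. Conversely,
if $n_b(e)=0$, then cutting $e$ before each used index leaves weakly
decreasing factors. These are the columns of a unique matrix in $\Int_n$.

The index $f_j$ fails to be a top exactly when $j$ is counted by $\cdes$.
Zeros of $e$ come from the first row. We have $e_m=m-1$ exactly when $m=f_j$
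and $A_{j,j}>0$ for some $j$. An entry is smaller than all later ones exactly
when it is the last copy written at a cell counted by $\nec$. Finally,
$e_{f_k}=f_k-1$ and $e$ is weakly decreasing from there on, so the indices
counted by $\caps$ are those in $[f_k,n]$.
\end{proof}

We compare the two classes by way of the set $\Sym_n$ of permutations of
$[n]$. A letter $m$ of $\pi\in\Sym_n$ is \emph{leading} if $m=1$ or $m-1$
lies to its left. It is \emph{rising} if it is the last letter or is directly
followed by a larger one. Its type is given by the table above, with
``leading'' in place of ``top'' and ``rising'' in place of ``used''. Write
$\des(\pi)$ for the number of descents, $\ides(\pi)=\des(\pi^{-1})$ and
$\iasc(\pi)=n-1-\ides(\pi)$. Then
\begin{equation}\label{eq:des}
\des=n_b+n_d,\qquad \ides=n_c+n_d,\qquad \iasc=n_a+n_b-1.
\end{equation}
Moreover $n_c$ counts the occurrences of the \emph{Fishburn pattern} of
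\cite{bcdk}, that is, the $i$ such that $\pi_i<\pi_{i+1}$ and $\pi_i-1$ lies
to the right of $\pi_i$. Let $\lmin$, $\lmax$, $\rmin$ and $\rmax$ count
left-to-right and right-to-left minima and maxima, and put
\[
\wt(\pi)=a^{n_a}b^{n_b}c^{n_c}d^{n_d}\,
y^{\lmin(\pi)}z^{\lmax(\pi)}w^{\rmin(\pi)}v^{\rmax(\pi)}.
\]

Following Fran\c{c}on and Viennot \cite{fv}, we build a permutation by
inserting its letters in increasing order. \emph{Stage} $m$ of $\pi$ is the
word obtained by replacing each maximal factor of letters greater than $m$
with a \emph{gap} $\circ$. It arises from stage $m-1$ by replacing one gap
with one of $m$, ${\circ}m$, $m{\circ}$ and ${\circ}m{\circ}$.

Up to a symmetry of the square, the next map is the code of Baril and
Vajnovszki \cite{bv}, which was applied to ascent sequences in \cite{fjlyz}.
We give a proof since we need more statistics.

\begin{lemma}\label{lem:code}
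There is a weight-preserving bijection between $\I_n$ and $\Sym_n$.
\end{lemma}

\begin{proof}
A \emph{history} is a list of triples $(j_m,\ell_m,r_m)$, $m\in[n]$, with
$\ell_m,r_m\in\{0,1\}$, subject to the following conditions. Put $h_0=0$ and
$h_m=h_{m-1}+\ell_m+r_m-1$. We require that $j_m\in[h_{m-1}+1]$, that $r_m=1$
whenever $j_m=h_{m-1}+1$, and that $h_n=0$.

Given $\pi$, append the letter $n+1$ and look at the stages of the resulting
permutation. Suppose that $m$ is inserted into the $j_m$th gap from the left,
with $\ell_m$ gaps directly before it and $r_m$ directly after it. This is a
bijection from $\Sym_n$ to histories, and stage $m$ has $h_m+1$ gaps.

Given $e$, let $L_m$ be the set of integers less than $m$ that occur among
$e_{m+1},\dots,e_n$. Let $e_m$ be the $j_m$th smallest element of
$L_{m-1}\cup\{m-1\}$. Put $\ell_m=1$ if $e_m$ occurs again later, and $r_m=1$
if $m$ is used. Then $L_m$ is obtained from $L_{m-1}\cup\{m-1\}$ by deleting
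$e_m$ if $\ell_m=0$ and deleting $m-1$ if $r_m=0$. So we have a history, with
$h_m=|L_m|$, and this rule recovers a unique $e$ from any history.

The number $j_m-1+\ell_m$ counts the gaps to the left of $m$ at stage $m$. It
also counts the elements of $L_m$ that are at most $e_m$. Hence the three
conditions in each line below are equivalent, and the lemma follows.
\[
\begin{array}{l|l|l}
\text{history}&\text{index $m$ of $e$}&\text{letter $m$ of $\pi$}\\ \hline
r_m=1&\text{used}&\text{rising}\\
m=1\text{ or }j_m\ge j_{m-1}+\ell_{m-1}&\text{top}&\text{leading}\\
j_m=1,\text{ and }\ell_k=1\text{ if }k<m,\ j_k=1&e_m=0&\text{in }\lmin\\
j_m=1\text{ and }\ell_m=0&\text{in }\rmin&\text{in }\lmax\\
j_m=h_{m-1}+1&e_m=m-1&\text{in }\rmin\\
h_m=j_m-1+\ell_m,\text{ and }j_k\le h_{k-1}\text{ if }k>m
  &\text{in }\caps&\text{in }\rmax
\end{array}
\]
Here ``in'' means ``counted by''.
\end{proof}

Let $\pi^*$ be the permutation whose diagram consists of the points
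$(n+1-\pi_i,\,n+1-i)$.

\begin{lemma}\label{lem:star}
The involution $\pi\mapsto\pi^*$ changes the weight by exchanging $b$ with
$c$ and, at the same time, $y$ with $v$.
\end{lemma}

\begin{proof}
If $\pi_i>1$, then the right neighbour of the image of $\pi_i$ is the image
of $\pi_i-1$. If $\pi_i=1$, then its image is the last letter. So the image
is rising exactly when $\pi_i$ is leading. Since the map is an involution,
the image is leading exactly when $\pi_i$ is rising. The reflection also
exchanges left-to-right minima with right-to-left maxima, and preserves the
other two kinds of extrema.
\end{proof}

We now define $\Theta:\Int_n\to\A_n$. Given $A$, encode $\flip(A)$ as an
inversion sequence by Lemma~\ref{lem:mat}, and then as a permutation $\pi$ by
Lemma~\ref{lem:code}. The inversion sequence of $\pi^*$ has $n_c=0$. Let
$\Theta(A)$ be the ascent sequence that it encodes by Lemma~\ref{lem:asc}.

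\begin{theorem}\label{thm:bij}
The map $\Theta$ is a bijection. If $x=\Theta(A)$, then
\[
(\asc+1,\miss,\zeros,\rmin,\masc,\acap)(x)
=(\dm,\rdes,\row,\nec,\diag,\col)(A).
\]
In particular $\rep(x)=n-\dm(A)+\rdes(A)$.
\end{theorem}

\begin{proof}
Every step is a bijection. By Lemmas~\ref{lem:mat}, \ref{lem:code} and
\ref{lem:star}, the weight of $\pi^*$ is
$a^{\dm-\rdes}b^{\rdes}d^{\,n-\dm}y^{\row}z^{\nec}w^{\diag}v^{\col}$,
evaluated at $A$. Compare this with Lemma~\ref{lem:asc}.
\end{proof}

\begin{example}
Take
\[
A=\begin{pmatrix}1&0&1&0\\0&1&0&1\\0&0&0&1\\0&0&0&1\end{pmatrix},
\qquad
\flip(A)=\begin{pmatrix}1&1&1&0\\0&0&0&1\\0&0&1&0\\0&0&0&1\end{pmatrix}.
\]
The inversion sequence of $\flip(A)$ is $(0,0,2,0,4,1)$. This gives
$\pi=426135$, $\pi^*=416253$ and $\Theta(A)=(0,1,2,0,2,1)$. Both sextuples in
Theorem~\ref{thm:bij} equal $(4,1,2,2,3,3)$.
\end{example}

\begin{remark}
The bijections of \cite{dp} and \cite{cyz} do not send $\rdes$ or $\cdes$ to
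$\miss$. Both pair the sequence $(0,1,2,0,1,4,3)$, which has $\miss=0$, with
a matrix having $\rdes=\cdes=1$. On the other hand, they keep track of the
last entry and of the modified ascent sequence, about which we make no claim.
\end{remark}

\section{A functional equation}\label{sec:eq}

By Lemma~\ref{lem:code} we may work with permutations. A permutation of $[n]$
is \emph{indecomposable} if it maps no set $[m]$ with $0<m<n$ to itself.
Define power series in $a,b,c,d$ by
\[
K=\frac1{yzv}\sum_{\pi}\wt(\pi),\qquad
G=\frac1{ayzv}\sum_{n\ge1}P_n\big|_{w=1},
\]
where $\pi$ runs over the indecomposable permutations of length at least two.
Their coefficients are polynomials in $y,z,w,v$. For example,
\[
K=awyv\,\bigl(d+(d^2yv+adw+bcz)+\cdots\bigr).
\]
We use the abbreviations
\begin{gather*}
q=1-a+b+c-d,\qquad Z=1-(1-q)z,\qquad z'=1+qz=z+Z,\\
\Omega_b=1+(b-a)z,\qquad \Omega_c=1+(c-a)z,\qquad \Lambda=d+(bc-ad)z.
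\end{gather*}
A prime means that $z$ is replaced by $z'$, and a subscript $0$ that $z$ is
replaced by $0$. The subscripts $y=1$ and $v=1$ denote specialisations.
Substitutions of the form $z\mapsto1+qz$ also arise from the kernel method in
\cite{fjlyz,jin}. Direct expansion gives
\begin{equation}\label{eq:small}
\Omega_c-Z=(d-b)z,\qquad (d-b)\Omega_b=\Lambda-bZ,\qquad
\Omega_b\Omega_c=z\Lambda+Z(1-az).
\end{equation}

We shall count stages of permutations. A gap at the right end of a word is
\emph{terminal}. All other gaps are \emph{ordinary} and have weight $g$. A
word is \emph{open} if it begins with a gap and \emph{closed} otherwise. The
following properties of a letter are decided at the moment it is inserted.
\begin{itemize}
\item It is rising if and only if it is directly followed by a gap or ends
the word.
\item It is a left-to-right minimum if and only if it goes into a gap that
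begins the word, and a right-to-left minimum if and only if it goes into a
terminal gap.
\item It is a left-to-right maximum if and only if no gap remains anywhere to
its left, and a right-to-left maximum if and only if none remains anywhere to
its right.
\end{itemize}
Call stage $m\ge1$ \emph{admissible} if each of the stages $1,\dots,m$ has an
ordinary gap. A permutation of length $n\ge2$ is indecomposable exactly when
its stage $n-1$ is admissible.

Next we allow any set of non-leading letters to be \emph{marked}. In place of
its type, a letter gets the weight
\[
\begin{array}{c|cc}
 &\text{rising}&\text{not rising}\\ \hline
\text{unmarked}&a&b\\
\text{marked}&c-a&d-b
\end{array}
\]
and it keeps its factors $y,z,w,v$. Summing over all markings restores the
original weight. A \emph{strip} is a maximal set of letters $m,m+1,\dots,m'$
in which all but $m$ are marked. The letters of a strip are inserted from
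right to left, and this is the only constraint that marking imposes.

Let $O$ and $C$ be the total weights of the closed admissible marked words
with and without a terminal gap, respectively. Let $X$ be the part of $O$ in
which the largest letter went into a terminal gap. Let $vM$ be the part of
$C$ in which every letter of the last strip is a right-to-left maximum. Put
\[
p=bC+(d-b)vM.
\]
Define $O^\circ,C^\circ,X^\circ,M^\circ,p^\circ$ in the same way for open
words. These five series do not involve $z$.

All ten series lie in $gR$, where $R=\mathbb{Q}(y,z,w,v)[[a,b,c,d,g]]$. For
$f\in R$ let $f_+=f-f|_{g=0}$, and let $\lin f$ be the coefficient of $g^1$
in $f$. Put
\[
\mu=(d-b)+(c-a)g,\qquad \nu=b+ag,\qquad \rho=\frac{\nu}{\mu},\qquad
\varphi=\frac{g+\mu}{1-\mu}.
\]
For $f\in gR$ let $f^\varphi$ be the result of substituting $\varphi$ for $g$
in $f/g$, and define
\[
Tf=\frac{g+z\mu}{1-\mu}f^\varphi,\quad
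T^\circ f=\frac{g}{1-y\mu}f^\varphi,\quad
T^\times f=\frac{yz\mu}{1-y\mu}f^\varphi,\quad
Sf=\frac{1+g}{g}f .
\]
Since $\varphi\equiv g$ modulo $\mu$, the operators $T-1$, $T^\circ-1$ and
$T^\times$ take values in $\mu R$. We may therefore multiply them by $\rho$.

\begin{lemma}\label{lem:system}
We have $\lin{p^\circ}=K_0$ and $\lin p=y(K-K_0)$. Moreover
\begin{align*}
X^\circ&=aw(1+g)O^\circ+awyg,\\
O^\circ&=\rho(T^\circ-1)O^\circ+T^\circ X^\circ,\\
M^\circ&=X^\circ+(Sp^\circ)_++(y-1)\lin{p^\circ}g,\\
C^\circ&=\rho(T^\circ-1)C^\circ+T^\circ\bigl(X^\circ+(v-1)M^\circ\bigr),
\end{align*}
and
\begin{align*}
X&=aw(1+g)O,\\
O&=\rho(T-1)O+TX+\rho T^\times O^\circ+T^\times X^\circ-yzK_{v=1},\\
M&=X+(Sp)_+,\\
C&=\rho(T-1)C+T\bigl(X+(v-1)M\bigr)\\
 &\qquad+\rho T^\times C^\circ+T^\times\bigl(X^\circ+(v-1)M^\circ\bigr)-yzK.
\end{align*}
\end{lemma}

\begin{proof}
We first interpret the operators, ignoring the variable $v$. Insert any
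number of marked letters, from right to left, into the ordinary gaps of a
word. A letter together with an optional gap after it has weight $\mu$. A gap
is replaced by a non-empty word of new letters and non-adjacent gaps, and
these words have total weight $(1+g)/(1-\mu)-1=\varphi$. Only letters in the
first gap can be left-to-right extrema. In a closed word the only such letter
is one placed at the very start of that gap, and it is a maximum. This gives
$T$. In an open word every letter in the first gap is a left-to-right
minimum, and the leftmost is also a maximum if the word becomes closed. This
gives $T^\circ$ if the word stays open and $T^\times$ if it does not.

If the inserted letters are to form a new strip, then there is at least one
of them and the rightmost is unmarked. Its factor $\mu$ is replaced by $\nu$,
and the operators become $\rho(T-1)$, $\rho(T^\circ-1)$ and $\rho T^\times$.
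A stage that is followed by a marked letter automatically has an ordinary
gap, so admissibility has to be checked only at the end of a strip.

A letter placed in a terminal gap is unmarked and rising. It has weight $aw$
and may have a gap before it. The letter $1$ has the extra weight $y$ and, by
admissibility, must have a gap before it. This proves the equations for $X$
and $X^\circ$. If the terminal gap is used up instead, the weight is only
multiplied by $v$.

In a word with a terminal gap, the first letter of the last strip went either
into an ordinary gap or into the terminal gap. In the second case the rest of
the strip can go into any of the ordinary gaps. This gives the equations for
$O$ and $O^\circ$, once we discard the words with no ordinary gap. These are
the indecomposable permutations of length at least two followed by a gap, and
their total weight is $yzK_{v=1}$.

Now take a word counted by $vM$ or $vM^\circ$. Either its largest letter used
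up the terminal gap, which accounts for $X$ and $X^\circ$, or that letter was
placed at the right end of the last gap of a word with no terminal gap. In
the second case it is either unmarked and added to a word counted by $C$, or
marked and added to a word counted by $vM$, and likewise for open words. It
may or may not leave a gap before it, so we obtain $Sp$ and $Sp^\circ$. Two
corrections are needed when there was only one gap. If no gap is left, the
word must be discarded. If the word was open, the letter gains the weight
$y$. This proves the equations for $M$ and $M^\circ$.

The words just discarded are the indecomposable permutations of length at
least two. Their largest letter is a left-to-right maximum, and it is the
only one exactly when the previous stage was open. Hence
$yzv\lin{p^\circ}=yzvK_0$ and $zv\lin p=yzv(K-K_0)$.

Finally take a word with no terminal gap. The right-to-left maxima in its
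last strip are the $j$ smallest letters of the strip, for some $j\ge0$. Write
their weight as
\[
v^j=1+(v-1)\sum_{i=1}^{j}v^{i-1}.
\]
The term $1$ is treated as for $O$ and $O^\circ$, and gives the summands that
involve $C$, $C^\circ$, $X$ and $X^\circ$. For the $i$th term of the sum,
stop after $i$ letters of the strip. If a gap remains, then the word at that
point is counted by $M$ or $M^\circ$, and the rest of the strip can go into
any of its gaps. This gives the summands with the factor $v-1$. It remains to
discard the completed permutations. In these, all $j$ letters of the last
strip are right-to-left maxima, and the term $i=j$ has not been produced.
They have therefore been counted with $v^{j-1}$ in place of $v^j$, and their
total is $yzK$.
\end{proof}

The next lemma solves the closed equations for one special kind of input. Put
\[
u=\frac g{1+g},\qquad
\theta=\frac{g+z\mu}{1+g}=\Omega_c-\frac Z{1+g}=(d-b)z+Zu.
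\]

\begin{lemma}\label{lem:solve}
Let $\sigma_X,\sigma_O,\sigma_M,\sigma_C\in R$ be free of $g$. Suppose that
$\hat X,\hat O,\hat M,\hat C\in gR$ and $\hat p=b\hat C+(d-b)v\hat M$ satisfy
\begin{equation}\label{eq:lin}
\begin{aligned}
\hat X&=\sigma_Xu+aw(1+g)\hat O,\\
\hat O&=\sigma_Ou+\bigl(\rho(T-1)\hat O+T\hat X\bigr)_+,\\
\hat M&=\sigma_Mu+\hat X+(S\hat p)_+,\\
\hat C&=\sigma_Cu+\bigl(\rho(T-1)\hat C+T(\hat X+(v-1)\hat M)\bigr)_+.
\end{aligned}
\end{equation}
Then
\[
\Omega_b\lin{\hat p}=(\sigma_O+Z\sigma_X)K_{y=1}+v\Lambda\sigma_X
+(v\Lambda-bZ)\sigma_M+b\sigma_C.
\]
\end{lemma}

\begin{proof}
Let $\m$ be the ideal of $R$ generated by $a,b,c,d$. The operators are linear
over the series free of $g$, and $\nu\in\m$. So if the four components of the
difference of two solutions lie in $\m^k$, then the four equations, taken in
order, place them in $\m^{k+1}$. Thus there is at most one solution, and it
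suffices to exhibit it.

When $y=1$ we have $T^\circ+T^\times=T$. Let $\tilde X=(X+X^\circ)_{y=1}$,
and define $\tilde O,\tilde M,\tilde C,\tilde p$ likewise. By
Lemma~\ref{lem:system} these series satisfy \eqref{eq:lin} with the four
inhomogeneous terms replaced by $awg,0,0,0$, and $\lin{\tilde p}=K_{y=1}$.
Next, $1+\varphi=(1+g)/(1-\mu)$ gives $Tu=\theta$, and hence
$\rho(T-1)u=z\nu/(1+g)$. Therefore
\[
(Tu)_+=Zu,\qquad \bigl(\rho(T-1)u\bigr)_+=(1-\Omega_b)u,\qquad (Su)_+=0.
\]
It follows that \eqref{eq:lin} is solved by
\[
\hat X=\sigma_Xu+\kappa\tilde X,\quad
\hat O=\kappa u+\kappa\tilde O,\quad
\hat M=(\sigma_X+\sigma_M)u+\kappa\tilde M,\quad
\hat C=\gamma u+\kappa\tilde C,
\]
where $\Omega_b\kappa=\sigma_O+Z\sigma_X$ and
$\Omega_b\gamma=\sigma_C+Z\sigma_X+(v-1)Z(\sigma_X+\sigma_M)$. Thus
\[
\lin{\hat p}=\kappa K_{y=1}+b\gamma+(d-b)v(\sigma_X+\sigma_M).
\]
Multiply by $\Omega_b$ and use the second identity in \eqref{eq:small}.
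\end{proof}

For a series $F$ whose coefficients are polynomials in $z$, define
\[
\mathcal{D}F=(z+yvZ)F_0+(z+yZ)(z+vZ)\,\frac{F'-F_0}{z'}.
\]

\begin{theorem}\label{thm:eq}
The series $K$ and $G$ satisfy
\begin{align}
\Omega_b\Omega_cK&=\Lambda\,\mathcal{D}K
+ZK_{y=1}\bigl((z+yZ)K'_{v=1}+awyZ\bigr)+awyvZ\Lambda,\label{eq:K}\\
\Omega_b\Omega_cG&=\Lambda\,\mathcal{D}G+Z.\label{eq:G}
\end{align}
\end{theorem}

\begin{proof}
The idea is to combine the closed series at $z$, the closed series at $z'$
and the open series so that the terms in $T^\times$ disappear. Put
$\xi=(z+yZ)/z'$ and $\eta=yZ/(1+g)$. We claim that for all $f\in gR$
\begin{equation}\label{eq:key}
\theta\,T'f=T(\theta f),\qquad
\Omega_cT^\times f-\xi\theta\,(T^\times)'f+\eta\,T^\circ f=T(\eta f).
\end{equation}
Here $T'$ and $(T^\times)'$ are the operators with $z'$ in place of $z$.
Substituting $\varphi$ for $g$ in $\theta=\Omega_c-Z/(1+g)$ gives
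$\theta+Z\mu/(1+g)=(g+z'\mu)/(1+g)$, which proves the first identity. In the
second, the right side is $yZ\theta f^\varphi$. The left side is $f^\varphi$
multiplied by
\[
\frac{y}{1-y\mu}\Bigl(z\mu(\Omega_c-\theta)-yZ\theta\mu+\frac{Zg}{1+g}\Bigr)
=\frac{y}{1-y\mu}\bigl(Z\theta-yZ\theta\mu\bigr)=yZ\theta .
\]
This proves \eqref{eq:key}.

For each $W\in\{X,O,M,C,p\}$ define
\[
\hat W=\Omega_cW-\xi\theta W'+\eta W^\circ\in gR,
\]
and take the same combination of the equations in Lemma~\ref{lem:system}.
Using \eqref{eq:key} and $(Sf)_+=Sf-\lin f$, we get
\begin{align*}
\hat X&=aw(1+g)\hat O+awy\,\eta g,\\
\hat O&=\rho(T-1)\hat O+T\hat X-\Omega_cyzK_{v=1}+\xi\theta yz'K'_{v=1},\\
\hat M&=\hat X+S\hat p-\Omega_c\lin p+\xi\theta\lin{p'}
        -\eta\lin{p^\circ}+(y-1)\lin{p^\circ}\eta g,\\
\hat C&=\rho(T-1)\hat C+T\bigl(\hat X+(v-1)\hat M\bigr)
        -\Omega_cyzK+\xi\theta yz'K'.
\end{align*}
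Apply $(\,\cdot\,)_+$ to these equations. Since $\theta_+=Zu$ and
$\eta g=-\eta_+=yZu$, we obtain \eqref{eq:lin} with
\begin{align*}
\sigma_X&=awy^2Z,& \sigma_O&=yZ(z+yZ)K'_{v=1},\\
\sigma_M&=yZ(yK_0+E),& \sigma_C&=yZ(z+yZ)K',
\end{align*}
where $E=\xi(K'-K_0)$. On the other hand, the definition of $\hat p$ and the
first identity in \eqref{eq:small} give
\[
\lin{\hat p}=\Omega_c\lin p-\xi(d-b)z\lin{p'}+yZ\lin{p^\circ}
=y\bigl(\Omega_cK-(d-b)z(K_0+E)\bigr).
\]
Insert these values in Lemma~\ref{lem:solve}, divide by $y$, and use the
second identity in \eqref{eq:small}. The result is
\begin{align*}
\Omega_b\Omega_cK={}&z(\Lambda-bZ)(K_0+E)+Z(v\Lambda-bZ)(yK_0+E)
+bZ(z+yZ)K'\\
&+ZK_{y=1}\bigl((z+yZ)K'_{v=1}+awyZ\bigr)+awyvZ\Lambda .
\end{align*}
In the first line the multiples of $bZ$ cancel, because
$(z+Z)E=(z+yZ)(K'-K_0)$. The multiples of $\Lambda$ add up to
$\Lambda\,\mathcal{D}K$. This proves \eqref{eq:K}.

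For \eqref{eq:G} we set $w=1$, so that a terminal gap need not be singled
out. Treat every gap as ordinary and the last letter of a permutation as not
rising, and include the word $\circ$ among the open words. Now all
permutations are counted. The last letter is always leading, so its weight
changes from $a$ to $b$, and $bG$ takes the place of $K$. The proof of
Lemma~\ref{lem:system} gives the same values of $\lin p$ and $\lin{p^\circ}$,
and the same equations for $M$, $C$, $M^\circ$ and $C^\circ$, with two
changes: the series $X,O,X^\circ,O^\circ$ are zero, and the equation for
$C^\circ$ has an additional summand $g$. In the computation above we then
have $\sigma_X=\sigma_O=0$, while $\sigma_C$ increases by $yZ$. So the second
line of the last display is replaced by $bZ$. Dividing by $b$ gives
\eqref{eq:G}.
\end{proof}

\section{Statistics and distributions}\label{sec:stat}

We begin by solving \eqref{eq:G}. Let $z_m=1+q+\dots+q^{m-1}+q^mz$ be the
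result of applying the substitution $z\mapsto z'$ to $z$ a total of $m$
times. The same operation sends $Z$ to $q^mZ$. Write
$\Omega(z)=\Omega_b\Omega_c$ and $\Lambda(z)=\Lambda$, and put
\begin{gather*}
s_m=\prod_{i=0}^{m-1}
\frac{\Lambda(z_i)(z_i+yq^iZ)(z_i+vq^iZ)}{z_{i+1}\,\Omega(z_i)},\qquad
\tau_m=\frac{q^mZ\,s_m}{\Omega(z_m)},\\
\alpha(z)=\sum_{m\ge0}\tau_m,\qquad
\beta(z)=(y-1)(v-1)\sum_{m\ge0}\frac{z_m\Lambda(z_m)}{z_{m+1}}\,\tau_m .
\end{gather*}
The sums converge formally since $\Lambda\in\m$.

\begin{corollary}\label{cor:gf}
We have
\[
G=\alpha(z)+\frac{\alpha(0)\,\beta(z)}{1-\beta(0)}.
\]
\end{corollary}

\begin{proof}
From $z'=z+Z$ we find
$z'\mathcal{D}G=(z+yZ)(z+vZ)G'+(y-1)(v-1)zZG_0$. Iterating \eqref{eq:G}
therefore gives $G=\alpha(z)+\beta(z)G_0$. Setting $z=0$ determines $G_0$.
\end{proof}

With $(a,b,c,d)=(t,tr,ts,trs)$, the series $ayzvG$ counts permutations by
length, $\des$, $\ides$, $\lmin$, $\lmax$ and $\rmax$, marked by
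$t,r,s,y,z,v$ respectively. This is the generating function asked for in
\cite[\S6]{jin}. We come now to the main theorem.

\begin{theorem}\label{thm:main}
For all $n\ge1$ the following hold.
\begin{enumerate}
\item[(i)] $P_n$ is symmetric in $b$ and $c$.
\item[(ii)] $P_n$ is symmetric in $y$ and $v$.
\item[(iii)] If $w=v=1$, then $P_n/a$ is unchanged when $a$ is exchanged with
$d$ and, at the same time, $y$ with $z$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Grade by total degree in $a,b,c,d$. Since $\Lambda$, $a$ and $K$ lie in
$\m$, and $\Omega_b\Omega_c\in1+\m$, equation \eqref{eq:K} expresses each
homogeneous part of $K$ in terms of those of lower degree. So it determines
$K$. The quantities $q$, $Z$, $z'$, $\Lambda$ and $\Omega_b\Omega_c$ are
symmetric in $b$ and $c$, and hence so is $K$.

The total weight of all indecomposable permutations is $J(y,v)=yzv(K+aw)$.
Every permutation is a direct sum of indecomposable ones in a unique way. The
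numbers of letters of each type, and the statistics $\lmax$ and $\rmin$, are
additive over the summands. The statistic $\lmin$ is that of the first
summand, and $\rmax$ is that of the last. Therefore
\[
\sum_{n\ge1}P_n=J(y,v)+\frac{J(y,1)\,J(1,v)}{1-J(1,1)},
\]
which is symmetric in $b$ and $c$.

(ii) Combine (i) with Lemma~\ref{lem:star}.

(iii) Let $v=1$, write $G=G(y,z)$, and put $Y=1-(1-q)y$ and $y'=1+qy$. The
expression $y*z=z+yZ=y+zY$ is symmetric in $y$ and $z$, and satisfies
$y'*z=y*z'$. Equation \eqref{eq:G} becomes
\begin{equation}\label{eq:two}
\Omega(z)\,G(y,z)=\Lambda(z)\,(y*z)\,G(y,z')+Z,
\end{equation}
and this determines $G$. We also have $G=\sum_m\tau_m$ and
$s_m=\prod_{i<m}\Lambda(z_i)(y*z_i)/\Omega(z_i)$. Let $\bar\Omega$ and
$\bar\Lambda$ be obtained from $\Omega(y)$ and $\Lambda(y)$ by exchanging $a$
and $d$, an exchange that fixes $q$. The third identity in \eqref{eq:small}
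gives
\[
s_m-s_{m+1}=\tau_m\bigl(1-az_m-y\Lambda(z_m)\bigr)
=\tau_m(1-dy-z_m\bar\Lambda).
\]
It also gives $\bar\Omega=y\bar\Lambda+Y(1-dy)$. Hence
\[
Y(s_m-s_{m+1})=\tau_m\bigl(\bar\Omega-\bar\Lambda\,(y*z_m)\bigr).
\]
Replacing $y$ by $y'$ multiplies $\tau_m$ by $(y*z_m)/(y*z)$. So summing over
$m$ yields
\[
Y=\bar\Omega\,G(y,z)-\bar\Lambda\,(y*z)\,G(y',z).
\]
This is \eqref{eq:two} with $a,d$ exchanged and with the roles of $y,z$
exchanged. The claim follows from the uniqueness of the solution.
\end{proof}

\begin{remark}
Parts (i) and (ii) give all the symmetries of this kind. Indeed,
$P_1/a=yzwv$, $P_2/a=yzwv(azw+dyv)$ and
\[
P_3/a=yzwv\bigl(a^2z^2w^2+d^2y^2v^2+adw(yz+yv+zv)+bcyzv\bigr).
\]
A permutation of the eight variables that fixes these three polynomials must
fix each of $a$, $d$, $z$ and $w$, and preserve the pairs $\{b,c\}$ and
$\{y,v\}$.
\end{remark}

We first apply the theorem to matrices and ascent sequences.

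\begin{corollary}
The sextuples
\[
(\dm,\cdes,\row,\nec,\diag,\col)\quad\text{and}\quad
(\dm,\rdes,\row,\nec,\diag,\col)
\]
are equidistributed on $\Int_n$. On $\A_n$ we have
\[
(\asc,\rep,\rmin,\masc,\zeros,\acap)\sim(\asc,\rep,\rmin,\masc,\acap,\zeros).
\]
\end{corollary}

\begin{proof}
Put $b=0$ in Theorem~\ref{thm:main}(ii) and use Lemma~\ref{lem:mat}. This
shows that $\row$ and $\col$ may be exchanged in the first sextuple. Applying
$\flip$ then gives the second. For the last claim put $c=0$ and use
Lemma~\ref{lem:asc}.
\end{proof}

\begin{corollary}\label{cor:k}
Let $k\ge0$. On the permutations in $\Sym_n$ with exactly $k$ occurrences of
the Fishburn pattern,
\begin{align*}
(\des,\ides,\lmax,\rmin,\lmin,\rmax)&\sim(\des,\ides,\lmax,\rmin,\rmax,\lmin),\\
(\des,\iasc,\lmax,\lmin)&\sim(\iasc,\des,\lmin,\lmax).
\end{align*}
\end{corollary}

\begin{proof}
Take the coefficient of $c^k$ in parts (ii) and (iii) of
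Theorem~\ref{thm:main}, and use \eqref{eq:des}.
\end{proof}

By \cite[Theorem 12]{fjlyz}, the distribution of
$(\des,\iasc,\lmax,\lmin,\rmax)$ on permutations with no occurrence of the
pattern is that of $(\asc,\rep,\zeros,\mx,\rmin)$ on $\A_n$. So the case
$k=0$ of Corollary~\ref{cor:k} contains \eqref{eq:js1}, with one statistic
added, and \eqref{eq:js2}. The proof of \eqref{eq:js1} in \cite{js} is
bijective, and it involves two auxiliary statistics that we do not consider.

Our last consequence is the conjecture of Jin and Schlosser, again with a
sixth statistic.

\begin{corollary}\label{cor:js}
On $\Sym_n$ we have
\[
(\des,\ides,\lmin,\lmax,\rmin,\rmax)\sim(\ides,\des,\lmin,\lmax,\rmin,\rmax),
\]
and on $\I_n$ we have
\[
(\asc,\rep,\zeros,\caps,\mx,\rmin)\sim(\asc,\rep,\zeros,\caps,\rmin,\mx).
\]
\end{corollary}

\begin{proof}
The first claim is immediate from Theorem~\ref{thm:main}(i) and
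\eqref{eq:des}. The map $\pi\mapsto\pi^{-1}$ exchanges $\des$ with $\ides$
and $\lmax$ with $\rmin$, and it fixes $\lmin$ and $\rmax$. Hence on $\Sym_n$
\[
(\iasc,\des,\lmin,\rmax,\rmin,\lmax)\sim(\iasc,\des,\lmin,\rmax,\lmax,\rmin).
\]
Lemma~\ref{lem:code} translates this into the second claim.
\end{proof}

\section{Two open questions}\label{sec:Q}

Lemma~\ref{lem:star} gives an explicit involution that performs the exchanges
in parts (i) and (ii) of Theorem~\ref{thm:main} together. For either exchange
alone we have only the generating function proof.

\begin{question}
Is there a natural involution on $\I_n$ that exchanges $n_b$ and $n_c$ and
preserves $n_a$, $n_d$, $\zeros$, $\rmin$, $\mx$ and $\caps$?
\end{question}

By Theorem~\ref{thm:main}(i), $P_n$ is a polynomial in $b+c$, $bc$ and the
other six variables.

\begin{question}
Are the coefficients of this polynomial always non-negative?
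\end{question}

They are for $n\le4$. The question is in the spirit of Gessel's
$\gamma$-positivity conjecture for the pair $(\des,\ides)$, which was proved
by Lin \cite{lin}.

\end{document}
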